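\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sphere}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\allowdisplaybreaks[2]
\title[Planar isotropic $L_p$ Gaussian Minkowski problem]{Classification and exact number of solutions to the planar isotropic $L_p$ Gaussian Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
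We classify the positive $C^2$ solutions to the planar isotropic $L_p$ Gaussian Minkowski problem for every $p \in \R$, with no assumption of symmetry or size. For $p \le 0$ we also find their exact number for each value of the prescribed density. The proof writes the period integral as a convolution, and shows that it is strictly increasing when $p \le -2$ and crosses the level $\pi$ at most once when $p \le 0$. In addition, we show that balls are not the only solutions for any $p < 1$, in any dimension $n \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the sphere arise from convex bodies by varying a given geometric functional, and to what extent the measure determines the body; see Schneider \cite{Sch14}. For the volume and $L_p$ variations this is the $L_p$ Minkowski problem of Lutwak \cite{Lut93}. Its isotropic case, in which the measure has constant density, describes the self-similar solutions of flows by powers of the Gauss curvature. By the work of Brendle, Choi and Daskalopoulos \cite{BCD17} and their predecessors, the only smooth solutions in $\R^n$ for $-n < p < 1$ are centered balls.

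Huang, Xi and Zhao \cite{HXZ21} replaced the volume by the Gaussian measure and posed the Gaussian Minkowski problem. Its $L_p$ version was introduced by J.~Liu \cite{Liu22}, and existence for $p \le 0$ was studied by Feng, Hu and Xu \cite{FHX23}. In terms of the support function $h$, the isotropic $L_p$ Gaussian Minkowski problem is
\begin{equation} \label{eq:n}
    h^{1 - p} e^{-\frac{|\nabla h|^2 + h^2}{2}} \det(\nabla^2 h + hI) = c, \qquad h > 0,
\end{equation}
on $\sphere^{n - 1}$, where $c > 0$. Its solution set is the base point of degree arguments for general data. Since the equation is not homogeneous, $c$ cannot be removed by scaling.

Our main subject is the planar equation
\begin{equation} \label{eq:main}
    h^{1 - p} e^{-\frac{(h')^2 + h^2}{2}} (h'' + h) = c, \qquad h > 0,
\end{equation}
on $\sphere^1$. Its constant solutions are the roots of $C(x) = c$, where
\[
C(x) := x^{2 - p} e^{-x^2/2}, \qquad x > 0.
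\]
For $p < 2$, the function $C$ increases on $(0, \sqrt{2 - p})$, decreases afterwards, and tends to zero at both ends. We say that a nonconstant solution has \emph{type $k$} if its least period is $2\pi/k$.

The known results on \eqref{eq:n} give conditions under which a solution must be a ball. Chen, Hu, Liu and Zhao \cite{CHLZ23} treated $n = 2$, $p = 1$, and Ivaki \cite{Iva23} treated $p \ge 1$ in higher dimensions. Ivaki and Milman \cite{IM23} reached all $p > -n$ for bodies whose centroid is the origin. J.~Hu \cite{Hu24} replaced the centroid condition by containment in the unit ball when $-n < p < -1$, and asked whether it can be dropped for $p < 1$. W.~Liu \cite{Liu24}, who attributes this question to Ivaki, states an affirmative answer for $n = 2$ and $0 \le p < 1$; we return to that statement below. Much more is known for homogeneous equations in the plane. Andrews \cite{And03} classified the solutions of the isotropic $L_p$ Minkowski problem by means of a period integral. Li and Wan \cite{LW} extended the method to the $L_p$ dual Minkowski problem, for which Tao \cite{Tao26} completed the count.

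We obtain results of the same precision in the Gaussian setting. The first one counts the solutions for $p \le 0$, which includes the Gaussian log-Minkowski problem.

\begin{theorem} \label{thm:main}
    Let $p \le 0$, $c > 0$, and let $k \ge 1$ be an integer. Equation \eqref{eq:main} has a $C^2$ solution of type $k$ if and only if
    \[
    k^2 < 2 - p \quad \text{and} \quad c < C \left( \sqrt{2 - p - k^2} \right),
    \]
    and this solution is unique up to a rotation. Hence the number of nonconstant solutions up to rotations is
    \[
    N(p, c) =
    \begin{dcases}
        \ceil{\sqrt{2 - p - R^2}} - 1, & c < \max C, \\
        0, & c \ge \max C,
    \end{dcases}
    \]
    where $R$ is the smaller root of $C(R) = c$.
\end{theorem}

The second result lists all pairs $(h, c)$ for every real $p$. Set $\tau_1(p) = \tau_2(p) = \infty$. If $k \ge 3$ and $k^2 < 2 - p$, let $\tau_k(p)$ be the ratio $\max u/\min u$ for Andrews' solution of $u^{1 - p}(u'' + u) = 1$ with least period $2\pi/k$.

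\begin{theorem} \label{thm:classification}
    Let $p \in \R$, $\tau > 1$, and let $k \ge 1$ be an integer. A pair $(h, c)$ solving \eqref{eq:main}, with $h$ of type $k$ and $\max h/\min h = \tau$, exists if and only if
    \[
    k^2 < 2 - p \quad \text{and} \quad \tau < \tau_k(p).
    \]
    The pair is unique up to a rotation of $h$. Moreover, every solution of type $1$ satisfies
    \begin{equation} \label{eq:size}
        \min h < \sqrt{1 - p} < \max h.
    \end{equation}
\end{theorem}

In particular, for $-2 \le p < 1$ a solution with $h \le \sqrt{1 - p}$ is constant, and letting $\tau \to 1$ shows that this bound is optimal. In the plane this is the sharp form of the theorem in \cite{Hu24}. The solutions of type $1$ have local analogues in all dimensions, so the question about the centroid condition has a negative answer.

\begin{proposition} \label{prop:n}
    For every $n \ge 2$ and $p < 1$, there are smooth strictly convex bodies, other than balls, whose support functions solve \eqref{eq:n} for some $c > 0$. They can be chosen arbitrarily close to the centered ball of radius $\sqrt{1 - p}$.
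\end{proposition}

Theorem~\ref{thm:classification} and Proposition~\ref{prop:n}, whose proofs are independent, both contradict \cite[Theorem~1.1]{Liu24}. Remark~\ref{rem:Liu} explains the discrepancy. For $0 < p < 1$, Theorem~\ref{thm:classification} gives all nonconstant solutions as a single family indexed by $\tau$, but we do not determine how many members share a given value of $c$. The formula of Theorem~\ref{thm:main} fails in that range; see Remark~\ref{rem:positive}.

The main difficulty in Theorem~\ref{thm:main} is that, for fixed $p$, the half-period $\Theta$ depends on two parameters. We single out a first integral $B$ such that, on each level set of $B$, the function $\Theta$ is the convolution of a fixed kernel with the derivative of the width of one potential. For the homogeneous $L_p$ dual problem a representation with this kernel is due to Tao \cite{Tao26}. Here the potential need not be convex, and $c$ varies along the level sets of $B$ unless $p = 0$. We return to fixed $c$ in two ways. For $p \le -2$ we use the symmetry of the second derivatives of an action integral. For $-2 < p \le 0$ we prove a differential inequality for $\Theta - \pi$ and combine it with monotonicity under dilations.

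Section~\ref{sec:2} sets up the period integral, the convolution representation and a general differential inequality. Section~\ref{sec:3} proves the two monotonicity theorems. Section~\ref{sec:4} deduces the results stated above.

\section{Preliminaries} \label{sec:2}

\subsection{The period integral} \label{sec:2.1}

Equation \eqref{eq:main} expresses $h''$ as a smooth function of $(h, h')$, so solutions are smooth and are determined by their Cauchy data. Let $\Phi(x) = x^p/p$ for $p \neq 0$ and $\Phi(x) = \log x$ for $p = 0$, and put
\begin{equation} \label{eq:G}
    G_c(x) := -e^{-x^2/2} - c\Phi(x), \qquad G_c'(x) = x^{p - 1}(C(x) - c).
\end{equation}
For a solution $h$, write $r := (h')^2 + h^2$. Since $r' = 2h'(h'' + h)$, there is a constant $E$ with
\begin{equation} \label{eq:E}
    -e^{-r/2} - c\Phi(h) = E.
\end{equation}

Suppose that $h$ is nonconstant, and let $a = \min h$, $b = \max h$. At a critical point, $h'' = h(c/C(h) - 1)$. This is nonzero, since otherwise $h$ would have the Cauchy data of a constant solution. Therefore
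\begin{equation} \label{eq:CaCb}
    C(a) < c < C(b).
\end{equation}
This is impossible for $p \ge 2$, when $C$ is decreasing, and we assume $p < 2$ from now on. By \eqref{eq:E} we have $G_c(a) = G_c(b) = E$, so $c$ equals the weighted mean
\[
c(a, b) := \frac{\int_a^b C(x) x^{p - 1} \dd x}{\int_a^b x^{p - 1} \dd x}.
\]
Thus $(a, b)$ lies in the open set
\[
\D := \{ (a, b) : 0 < a < b, \ C(b) > c(a, b) \}.
\]

Conversely, take $(a, b) \in \D$ and set $c = c(a, b)$, $E = G_c(a) = G_c(b)$. The set $\{ C > c \}$ is an interval containing $b$. Its left endpoint is greater than $a$, because $c$ is a mean of $C$ over $[a, b]$. Hence \eqref{eq:CaCb} holds and $G_c < E$ on $(a, b)$. Define $r(x)$ on $[a, b]$ by
\begin{equation} \label{eq:r}
    e^{-r(x)/2} = -E - c\Phi(x) = (1 - \ell) e^{-a^2/2} + \ell e^{-b^2/2}, \qquad \ell := \frac{\Phi(x) - \Phi(a)}{\Phi(b) - \Phi(a)}.
\end{equation}
Since $e^{-x^2/2} - e^{-r(x)/2} = E - G_c(x)$, the function $r(x) - x^2$ is positive on $(a, b)$ and has simple zeros at $a$ and $b$. The solution with Cauchy data $(a, 0)$ satisfies $(h')^2 = r(h) - h^2$, so it increases to $b$ in time
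\begin{equation} \label{eq:Theta}
    \Theta(a, b) := \int_a^b \frac{\dd x}{\sqrt{r(x) - x^2}}.
\end{equation}
Reflection at the critical points extends it to a solution on $\R$ with least period $2\Theta$. We have proved the following.

\begin{proposition} \label{prop:reduction}
    The map $h \mapsto (\min h, \max h)$ is a bijection from the solutions of \eqref{eq:main} of type $k$, taken up to rotations, onto
    \[
    \{ (a, b) \in \D : c(a, b) = c, \ \Theta(a, b) = \pi/k \}.
    \]
\end{proposition}

We may write
\begin{equation} \label{eq:Q}
    r(x) - x^2 = (x - a)(b - x) Q, \qquad Q = 1 - \tfrac12 r''(\zeta) \quad \text{for some } \zeta \in (a, b),
\end{equation}
where $Q$ is positive and smooth in $(x, a, b)$ for $a \le x \le b$. An affine change of variable then shows that $\Theta$ is smooth on $\D$. Also, $(c, E)$ are local coordinates on $\D$, since $G_c'$ does not vanish at $a$ or $b$.

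The corresponding integral for the equation $u^{1 - p}(u'' + u) = 1$ is
\[
\Theta_0(p, \tau) := \int_1^\tau \frac{\dd y}{\sqrt{1 + (\tau^2 - 1)\ell(y) - y^2}}, \qquad \ell(y) = \frac{\Phi(y) - \Phi(1)}{\Phi(\tau) - \Phi(1)}.
\]
We use the following known facts about it.

\begin{lemma}[{\cite{And03}, \cite[Theorems~3.1 and 5.1]{LW}}] \label{lem:Andrews}
    For each $\tau > 1$, the function $\Theta_0(p, \tau)$ is strictly increasing in $p < 2$, and
    \[
    \Theta_0(-2, \tau) = \frac{\pi}{2}, \qquad \Theta_0(1, \tau) = \pi.
    \]
    For $p < -2$, it increases strictly from $\pi/\sqrt{2 - p}$ to $\pi/2$ as $\tau$ runs through $(1, \infty)$.
\end{lemma}

Let $S := a\partial_a + b\partial_b$ be the generator of dilations. For $0 < p \le 1$, the monotonicity in the next lemma appears in \cite[Lemma~4.2]{Liu24}, following \cite{CHLZ23}.

\begin{lemma} \label{lem:scale}
    We have $S\Theta > 0$ on $\D$. For each $\tau > 1$, the set $\{ a : (a, \tau a) \in \D \}$ is a bounded interval $(0, a_\ast)$, on which $\Theta(a, \tau a)$ increases from $\Theta_0(p, \tau)$ to $\infty$.
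\end{lemma}

\begin{proof}
    Put $b = \tau a$ and $x = ay$. The weight in \eqref{eq:r} becomes $\ell(y)$, which does not depend on $a$. The quotient
    \[
    \frac{c(a, b)}{C(b)} = \int_1^\tau \left( \frac{y}{\tau} \right)^{2 - p} e^{a^2(\tau^2 - y^2)/2} \dd \ell(y)
    \]
    increases strictly in $a$, from a value less than $1$ to $\infty$. This defines $a_\ast$. Next,
    \[
    \Theta(a, \tau a) = \int_1^\tau \left( -\frac{2\Lambda_y(a^2)}{a^2} - y^2 \right)^{-1/2} \dd y,
    \]
    where
    \[
    \Lambda_y(z) := \log \left( (1 - \ell(y)) e^{-z/2} + \ell(y) e^{-\tau^2 z/2} \right).
    \]
    For $1 < y < \tau$ we have $\Lambda_y(0) = 0$ and $\Lambda_y'' > 0$, so $(\Lambda_y(z)/z)' > 0$. Differentiation under the integral is justified by \eqref{eq:Q} and gives $S\Theta > 0$. As $a \to 0$, the integrand decreases to that of $\Theta_0$. As $a \to a_\ast$, it increases to a function that is not integrable at $y = \tau$, because $r(x) - x^2$ has a multiple zero at $b$ when $C(b) = c$.
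\end{proof}

\subsection{The convolution representation} \label{sec:2.2}

Fix $(a, b) \in \D$. The quantity
\[
B := cx^p + pe^{-r(x)/2}
\]
does not depend on $x$: it equals $-pE$ if $p \neq 0$, and $c$ if $p = 0$. Set
\[
\Omega := Be^{r/2} - p = cx^p e^{r/2} > 0.
\]
Differentiating \eqref{eq:r} gives
\begin{equation} \label{eq:r''}
    r'(x) = \frac{2\Omega}{x}, \qquad r''(x) = \frac{2\Omega}{x^2} \left( Be^{r/2} - 1 \right).
\end{equation}
We may therefore use $v := \frac12 \log r \in [\log a, \log b]$ as the independent variable. Then
\begin{equation} \label{eq:w}
    w := \frac{\dd \log x}{\dd v} = \frac{r}{Be^{r/2} - p}, \qquad w_v = w(2 - r - pw).
\end{equation}
The point is that $w$, as a function of $v$, depends on $(a, b)$ only through $B$. Its values at the two endpoints are
\[
w_- = \frac{C(a)}{c} < 1 < w_+ = \frac{C(b)}{c}.
\]
Moreover,
\begin{equation} \label{eq:beta}
    \Omega e^{-r/2} (w - 1) = \beta(r) - B, \qquad \beta(r) := (r + p) e^{-r/2}.
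\end{equation}
In particular $\beta(a^2) < B < \beta(b^2)$. Since $\beta$ increases on $(0, 2 - p)$ and decreases afterwards, $w - 1$ has exactly one zero $v_0 = \frac12 \log r_0$ in $[\log a, \log b]$, and $r_0 < 2 - p$. The potential
\[
U(v) := \int_{v_0}^v (w - 1) \dd v
\]
thus satisfies $(v - v_0) U_v > 0$ for $v \neq v_0$, and $U_{vv}(v_0) = 2 - p - r_0 > 0$. By \eqref{eq:w},
\begin{equation} \label{eq:energy}
    \frac{x}{\sqrt{r}} = e^{U(v) - \En}, \qquad \En := U(\log a) = U(\log b).
\end{equation}

Write $x/\sqrt{r} = \cos \psi$ with $0 \le \psi < \pi/2$. Then
\[
\frac{\dd x}{\sqrt{r - x^2}} = \cot \psi \dd \log x = \cot \psi \dd v - \dd \psi,
\]
and $\psi$ vanishes at both endpoints. If $W(z)$ denotes the length of the interval $\{ U \le z \}$, we obtain
\begin{equation} \label{eq:convolution}
    \Theta = \int_{\log a}^{\log b} \frac{\dd v}{\sqrt{e^{2(\En - U(v))} - 1}} = \int_0^{\En} \frac{W'(z) \dd z}{\sqrt{e^{2(\En - z)} - 1}}.
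\end{equation}

The parameters $(B, \En)$ are local coordinates on $\D$. Indeed, for nearby values of $(B, \En)$, define $w$ and $U$ by the formulas above, and then $a$, $b$ and $x(v)$ by \eqref{eq:energy}. These depend smoothly on $(B, \En)$. From $\dd \log x = w \dd v$ one finds that $\Omega x^{-p} e^{-r/2}$ is a constant $c$, and that $c \dd \Phi(x) = -\dd e^{-r/2}$. Hence $c = c(a, b)$, and $(a, b)$ is a point of $\D$ with the prescribed parameters.

We need two further vector fields on $\D$. Let $X$ be $\partial/\partial \En$ at fixed $B$, and let $Z$ be $\partial/\partial E$ at fixed $c$. Formula \eqref{eq:convolution} is adapted to $X$, whereas Theorem~\ref{thm:main} concerns $Z$. By \eqref{eq:energy} and \eqref{eq:G},
\[
X = \frac{a\partial_a}{w_- - 1} + \frac{b\partial_b}{w_+ - 1}, \qquad cZ = a^{-p} \frac{a\partial_a}{w_- - 1} + b^{-p} \frac{b\partial_b}{w_+ - 1}.
\]
Consequently,
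\begin{equation} \label{eq:fields}
    cZ = \frac{(w_+ - 1) a^{-p} + (1 - w_-) b^{-p}}{w_+ - w_-} \, X + \frac{b^{-p} - a^{-p}}{w_+ - w_-} \, S.
\end{equation}
The first coefficient is positive, and the second is nonnegative exactly when $p \le 0$.

\subsection{A differential inequality} \label{sec:2.3}

Let $V$ be smooth on a compact interval $I$, with the same value $\lambda_\ast^2/2$ at both endpoints. Assume that for some interior point $\xi_0$,
\[
V(\xi_0) = 0, \qquad V''(\xi_0) > 0, \qquad (\xi - \xi_0) V'(\xi) > 0 \quad \text{for } \xi \neq \xi_0.
\]
Define
\[
P(\lambda) := \int_{\{ 2V < \lambda^2 \}} \frac{\dd \xi}{\sqrt{\lambda^2 - 2V(\xi)}}, \qquad 0 < \lambda \le \lambda_\ast.
\]
On $I_+ := \{ V'' > 0 \}$, put
\[
\phi := (V'')^{-2/3}, \qquad Y := 2V''\phi + V'\phi'.
\]
Part (3) of the next lemma is a form of Schaaf's monotonicity criterion \cite{Sch85}. Part (1) also applies to periods that are not monotone.

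\begin{lemma} \label{lem:inequality}
    Assume that $I_+$ is an interval, and let $\mu > 0$.
    \begin{enumerate}
        \item If $Y > 2\mu^{-2/3}$ on $I_+ \setminus \{ \xi_0 \}$, then $\lambda P' > P - \mu\pi$.
        \item If in addition $\mu = V''(\xi_0)^{-1/2}$, then $P > \mu\pi$ and $P' > 0$.
        \item If $\phi'' > 0$ on $I_+$, then $P' > 0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The function $s := \operatorname{sgn}(\xi - \xi_0) \sqrt{2V}$ is a smooth coordinate on $I$. Let $g(s) := \dd \xi/\dd s > 0$. Differentiating $s = V'g$ gives $sg_s = g - V''g^3$. Therefore
    \[
    P(\lambda) = \int_{-1}^1 \frac{g(\lambda z)}{\sqrt{1 - z^2}} \dd z, \qquad \lambda P'(\lambda) = P(\lambda) - \int_{-1}^1 \frac{(V''g^3)|_{s = \lambda z}}{\sqrt{1 - z^2}} \dd z.
    \]
    For (1) it suffices to show that $V''g^3 < \mu$ when $\xi \neq \xi_0$. This is clear outside $I_+$. On $I_+$ we have
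    \[
    \left( \mu^{2/3} (V')^2 \phi - 2V \right)' = V' \left( \mu^{2/3} Y - 2 \right),
    \]
    which has the sign of $\xi - \xi_0$. Integrating from $\xi_0$ gives $g^2 = 2V/(V')^2 < \mu^{2/3} \phi$, as required.

    In (2), $P$ extends to a smooth even function with $P(0) = \pi g(0) = \mu\pi$. Thus $(P - \mu\pi)/\lambda$ tends to $0$ as $\lambda \to 0$, and it is strictly increasing by (1). So $P > \mu\pi$, and then $P' > 0$ by (1).

    For (3), the identity $3V''\phi' = -2V'''\phi$ gives $Y' = V'\phi''$. Hence $Y$ has a strict minimum on $I_+$ at $\xi_0$, with value $2V''(\xi_0)^{1/3}$, and (2) applies.
\end{proof}

\section{Monotonicity} \label{sec:3}

\subsection{The range \texorpdfstring{$p \le -2$}{p <= -2}} \label{sec:3.1}

In this range the period is monotone along the whole family of orbits with a given $c$.

\begin{theorem} \label{thm:increasing}
    If $p \le -2$, then $Z\Theta > 0$ on $\D$.
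\end{theorem}

\begin{proof}
    We first convert $Z\Theta$ into a derivative at fixed $B$, using the classical relation between the apsidal angle and the radial period in a central field. Set
    \[
    L := c^{-1/p}, \qquad J := B - pe^{-r/2}, \qquad f := \sqrt{r} \, J^{-1/p}.
    \]
    Here $J$ and $f$ are functions of $v$ and $B = -pE$ only. On the orbit we have $J = cx^p$, and so $f/L = \sqrt{r}/x$. In the coordinates $(E, L)$, consider the action
    \[
    A(E, L) := \int_{\log a}^{\log b} \sqrt{f^2 - L^2} \dd v.
    \]
    It is smooth, since $f^2 - L^2$ has simple zeros at the endpoints. By \eqref{eq:convolution} and $\partial_E f = f/J$,
    \[
    \partial_L A = -\Theta, \qquad \partial_E A = T := \int_{\log a}^{\log b} \frac{f^2}{J} \frac{\dd v}{\sqrt{f^2 - L^2}}.
    \]
    Therefore $Z\Theta = -\partial_L T$.

    Now fix $B$. From \eqref{eq:w} we get $J_v = pwJ$ and $f_v = (1 - w)f$. Define
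    \[
    \dd \xi := \frac{f^2}{J} \dd v, \qquad 2V := f(v_0)^2 - f^2, \qquad \lambda^2 := f(v_0)^2 - L^2.
    \]
    Then $T = P(\lambda)$ in the notation of Subsection~\ref{sec:2.3}, and $Z\Theta = LP'(\lambda)/\lambda$. With $D := 2 - p - r$, formula \eqref{eq:beta} gives
    \[
    V_\xi = J(w - 1) = \beta(r) - B, \qquad V_{\xi\xi} = De^{-r/2} J^{1 + 2/p}.
    \]
    So $I_+ = \{ D > 0 \}$ is an interval, and by Lemma~\ref{lem:inequality}(3) it remains to show that $\phi_{\xi\xi} > 0$ there.

    On $I_+$, put
    \[
    m := r + \frac{2r}{D} > r, \qquad y := -(p + 2)w \ge 0.
    \]
    Using $r_v = 2r$ and \eqref{eq:w}, we find
    \begin{align*}
        (\log \phi)_v & = \tfrac23 (m + y), & (\log \xi_v)_v & = 2 + y, \\
        m_v & = 2m + \frac{4r^2}{D^2}, & y_v & = y(2 - r + y + 2w).
    \end{align*}
    It follows that
    \begin{align*}
        \frac{3\xi_v^2}{2\phi} \, \phi_{\xi\xi} & = m_v + y_v + \frac23 (m + y)^2 - (m + y)(2 + y) \\
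        & = \frac{4r^2}{D^2} + 2wy + \frac23 (m + y)^2 - y(m + r).
    \end{align*}
    This is positive, because $\frac23 (m + y)^2 \ge \frac83 my \ge y(m + r)$.
\end{proof}

\subsection{The level \texorpdfstring{$\pi$}{pi}} \label{sec:3.2}

For $p > -2$, Lemmas~\ref{lem:Andrews} and \ref{lem:scale} give $\Theta > \pi/2$, so only the level $\pi$ matters. We show that it can only be crossed upwards. In this subsection we assume $p \le 0$ and write
\[
\rho := 1 - p \ge 1, \qquad B_\ast := \beta(\rho) = e^{-\rho/2}.
\]
The main estimate is the following.

\begin{lemma} \label{lem:key}
    If $0 < B \le B_\ast$, then
    \begin{equation} \label{eq:key}
        \left( 1 - e^{-2\En} \right) X\Theta > \Theta - \pi.
    \end{equation}
    If $B = B_\ast$, then also $\Theta > \pi$.
\end{lemma}

\begin{proof}
    Fix $B$, and this time define
    \[
    \dd \xi := e^U \dd v, \qquad 2V := e^{2U} - 1, \qquad \lambda^2 := e^{2\En} - 1.
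    \]
    By \eqref{eq:convolution} we have $\Theta = P(\lambda)$, and \eqref{eq:key} reads $\lambda P' > P - \pi$. We verify the hypotheses of Lemma~\ref{lem:inequality}(1) with $\mu = 1$.

    Let $t := 1 - Be^{r/2} < 1$. Then $\Omega = \rho - t$, and \eqref{eq:w} gives
    \[
    r = w(\rho - t), \qquad w_v = w(2 - w + tw), \qquad t_v = -w(\rho - t)(1 - t).
    \]
    Since $V_\xi = e^U (w - 1)$, the function $M := V_{\xi\xi}$ satisfies
    \begin{equation} \label{eq:M}
        M = (w - 1)^2 + w_v = 1 + w^2 t, \qquad M_v = w^2 \Gamma, \qquad \Gamma := 4t - w(1 - t)(\rho + t).
    \end{equation}
    The assumption $B \le B_\ast$ has two consequences. First, $r_0 \le \rho$, so $w < 1$ implies $r < \rho$ and hence $t > 0$. Second, $2\log(1 - t) \le r - \rho$, that is,
    \begin{equation} \label{eq:constraint}
        (w - 1)(\rho - t) \ge t + 2\log(1 - t).
    \end{equation}

    At a zero of $M$ we have $t = -w^{-2} < 0$. Then $w \ge 1$, so $\rho + t \ge 0$ and $\Gamma < 0$. Thus $M_v < 0$ at every zero of $M$, and $I_+ = \{ M > 0 \}$ is an interval.

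    We claim that
    \begin{equation} \label{eq:claim}
        (w - 1)\Gamma < t(1 + w^2 t) \qquad \text{whenever } M > 0 \text{ and } w \neq 1.
    \end{equation}
    We consider three cases.

    Suppose that $w < 1$. Then $0 < t < 1$, and
    \[
    -\Gamma \le (1 - t)(\rho + t) - 4t \le (1 - t)(\rho - t).
    \]
    Comparing power series gives $-t - 2\log(1 - t) \le t/(1 - t)$. Hence, by \eqref{eq:constraint},
    \[
    (w - 1)\Gamma \le (1 - t)(1 - w)(\rho - t) \le (1 - t) \left( -t - 2\log(1 - t) \right) \le t < t(1 + w^2 t).
    \]

    Suppose that $w > 1$ and $t \ge 0$. Since $\rho + t > 2t$,
    \[
    (w - 1)\Gamma < t(w - 1) \left( 4 - 2w(1 - t) \right) = t \left[ 2(w - 1)(2 - w)(1 - t) + 4(w - 1)t \right].
    \]
    Now \eqref{eq:claim} follows from $2(w - 1)(2 - w) \le \frac12$ and $4(w - 1) \le w^2$.

    Suppose finally that $w > 1$ and $t = -u < 0$. The condition $M > 0$ gives $u < 1 \le \rho$, so
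    \[
    -\Gamma \ge 4u + (1 + u)(\rho - u) \ge (1 + u)(\rho + u).
    \]
    By \eqref{eq:constraint}, $(w - 1)(\rho + u) \ge 2\log(1 + u) - u \ge u - u^2$. Therefore
    \[
    (w - 1)\Gamma \le -u(1 - u^2) < -u(1 - w^2 u),
    \]
    and the claim is proved.

    Multiplying \eqref{eq:claim} by $w^2$ gives $(w - 1)M_v < M(M - 1)$. On $I_+ \setminus \{ \xi_0 \}$ we conclude that
    \[
    Y = 2M^{1/3} - \frac23 M^{-5/3} (w - 1) M_v > \frac23 \left( 2M^{1/3} + M^{-2/3} \right) \ge 2,
    \]
    by the arithmetic--geometric mean inequality. This proves \eqref{eq:key}. If $B = B_\ast$, then $r_0 = \rho$ and $M(v_0) = 2 - p - r_0 = 1$, so Lemma~\ref{lem:inequality}(2) gives $\Theta > \pi$.
\end{proof}

\begin{theorem} \label{thm:crossing}
    Let $p \le 0$ and $(a, b) \in \D$.
    \begin{enumerate}
        \item If $B \le 0$, then $\Theta < \pi$.
        \item If $B \ge B_\ast$, then $\Theta > \pi$.
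        \item If $\Theta = \pi$, then $Z\Theta > 0$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    If $B \le 0$, then $r'' < 0$ by \eqref{eq:r''}. So $Q > 1$ in \eqref{eq:Q}, which gives (1).

    The case $B = B_\ast$ of (2) is contained in Lemma~\ref{lem:key}. Suppose that $B > B_\ast$. By Lemma~\ref{lem:scale}, the points $(\sigma a, \sigma b)$ with $0 < \sigma \le 1$ lie in $\D$. At these points $B < \beta(\sigma^2 b^2)$, and the right-hand side tends to $p \le 0$ as $\sigma \to 0$. Hence $B = B_\ast$ for some $\sigma < 1$, and $\Theta(a, b) > \Theta(\sigma a, \sigma b) > \pi$.

    If $\Theta = \pi$, then $0 < B < B_\ast$ by (1) and (2), so $X\Theta > 0$ by \eqref{eq:key}. Since also $S\Theta > 0$, identity \eqref{eq:fields} gives (3).
\end{proof}

\section{Proof of the main results} \label{sec:4}

We now count the intersections of $\Theta$ with the levels $\pi/k$, first for fixed $c$ and then for fixed $b/a$.

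\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $c \ge \max C$, there is no nonconstant solution, by \eqref{eq:CaCb}. Let $c < \max C$, and let $R < \sqrt{2 - p} < R'$ be the roots of $C = c$. The function $G_c$ decreases on $(0, R)$ and increases on $(R, R')$. Since $p \le 0$, we have $G_c(0+) = \infty$. By \eqref{eq:CaCb}, the points of $\D$ with $c(a, b) = c$ are exactly those with
    \[
    a < R < b < R', \qquad G_c(a) = G_c(b) = E.
    \]
    They form one curve, parametrized by $E \in (G_c(R), G_c(R'))$, along which $\dd \Theta/\dd E = Z\Theta$.

    Put $\omega := \sqrt{2 - p - R^2}$. As $E \to G_c(R)$, both $a$ and $b$ tend to $R$, and $\Omega \to R^2$. By \eqref{eq:r''}, $\frac12 r'' \to R^2 + p - 1$, so $Q \to \omega^2$ uniformly and $\Theta \to \pi/\omega$. As $E \to G_c(R')$, the limit of $r(x) - x^2$ has a double zero at $R'$, and Fatou's lemma gives $\Theta \to \infty$. The two inequalities in the statement are together equivalent to $k < \omega$. By Proposition~\ref{prop:reduction}, we must show that $\Theta$ takes the value $\pi/k$ exactly once if $k < \omega$, and never if $k \ge \omega$.

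    For $p \le -2$ this follows from Theorem~\ref{thm:increasing} and the two limits.

    Let $-2 < p \le 0$. Then $\omega < 2$, and $\Theta > \pi/2$ by Lemmas~\ref{lem:Andrews} and \ref{lem:scale}. This settles $k \ge 2$. If $\omega > 1$, the two limits show that $\Theta - \pi$ has a zero. It has only one, because its derivative is positive at every zero by Theorem~\ref{thm:crossing}(3). If $\omega \le 1$, then $1 - p \le R^2 < 2 - p$, and so $\beta(R^2) \ge B_\ast$. Along the curve,
    \[
    B = c = \beta(R^2) \quad \text{if } p = 0, \qquad B = -pE > -pG_c(R) = \beta(R^2) \quad \text{if } p < 0.
    \]
    Thus $\Theta > \pi$ by Theorem~\ref{thm:crossing}(2).

    The number of integers $k$ with $1 \le k < \omega$ is $\ceil{\omega} - 1$, which gives the formula for $N(p, c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
    The case $p \ge 2$ was excluded in Subsection~\ref{sec:2.1}. Let $p < 2$. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:scale}, a pair $(h, c)$ as in the statement exists if and only if $\Theta_0(p, \tau) < \pi/k$, and it is then unique up to a rotation. By Lemma~\ref{lem:Andrews}, this inequality means $p < 1$ when $k = 1$, and $p < -2$ when $k = 2$. When $k \ge 3$, it holds if and only if $k^2 < 2 - p$ and $\tau$ is less than the unique root of $\Theta_0(p, \cdot) = \pi/k$. That root is $\tau_k(p)$.

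    It remains to prove \eqref{eq:size}. If $\Theta = \pi$, then \eqref{eq:Q} shows that $r''$ vanishes at some point of $(a, b)$. By \eqref{eq:r''}, $Be^{r/2} = 1$ at that point, so $\Omega = 1 - p$ there. In particular $B > 0$, and $\Omega$ is strictly increasing. Hence
    \[
    a^2 = w_- \, \Omega|_{x = a} < 1 - p < w_+ \, \Omega|_{x = b} = b^2. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:n}]
    Fix $0 < \alpha < 1$, and work with functions on $\sphere^{n - 1}$ that are invariant under the orthogonal maps fixing the last coordinate $x_n$. Let $\mathcal F(h)$ be the logarithm of the left-hand side of \eqref{eq:n}. For $R > 0$ and $u$ small in $C^{2, \alpha}$, put
    \[
    F(R, u) := \mathcal F(R + u) - \mathcal F(R) \in C^{0, \alpha}.
    \]
    This map is smooth, $F(R, 0) = 0$, and
    \[
    D_u F(R, 0) = \frac{1}{R} \left( \Delta + n - p - R^2 \right).
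    \]
    At $R_0 = \sqrt{1 - p}$ this operator is $R_0^{-1}(\Delta + n - 1)$. Its kernel on invariant functions is spanned by $x_n$, and its range consists of the functions orthogonal to $x_n$. Furthermore,
    \[
    \partial_R D_u F(R_0, 0) \, x_n = -2x_n
    \]
    is not in the range. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR71}. It yields zeros $(R(\varepsilon), u(\varepsilon))$ of $F$ with $R(\varepsilon) \to R_0$ and $u(\varepsilon) = \varepsilon x_n + o(\varepsilon)$ in $C^{2, \alpha}$ as $\varepsilon \to 0$. For small $\varepsilon \neq 0$, the function $h = R(\varepsilon) + u(\varepsilon)$ is a nonconstant solution of \eqref{eq:n} with $\nabla^2 h + hI > 0$. It is smooth by elliptic regularity.

    If $h$ were the support function of a ball of radius $s$ and center $z \neq 0$, then $|\nabla h|^2 + h^2 = 2sh - s^2 + |z|^2$. Equation \eqref{eq:n} would force $y^{1 - p} e^{-sy}$ to be constant on the range of $h$, which is impossible.
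\end{proof}

\begin{remark} \label{rem:Liu}
    The argument in \cite{Liu24} uses Lemma~4.4 of that paper, which asserts that, for small $c$ and fixed $b/a$, the period decreases in $p$. As $c \to 0$, however, the period considered there tends to $\Theta_0(p, b/a)$, which is strictly increasing in $p$ by Lemma~\ref{lem:Andrews}. The conclusion of \cite[Theorem~1.1]{Liu24} does hold for origin-symmetric bodies: a nonconstant even solution has even type, and so exists only when $p < -2$.
\end{remark}

\begin{remark} \label{rem:positive}
    Theorem~\ref{thm:main} does not extend to any $p \in (0, 1)$. For such $p$, every nonconstant solution has type $1$. By \eqref{eq:beta} and \eqref{eq:size},
    \[
    \beta(b^2) > B > \beta(a^2) > \beta(0) = p > 0.
    \]
    Since $\beta$ tends to zero at infinity, $b$ is bounded in terms of $p$. The inequality $cb^p e^{b^2/2} = \Omega|_{x = b} > 1 - p$ then bounds $c$ from below. So there is no nonconstant solution for small $c$, although the formula of Theorem~\ref{thm:main} would give one.
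\end{remark}

\section*{Declaration on the use of AI}

This paper was written by an AI system. None of its proofs relies on numerical computation.

\end{document}
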